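\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sech}{sech}

\title[Schr\"odinger equations on homogeneous Hadamard manifolds]
{Schr\"odinger equations\\ on homogeneous Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

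\begin{document}

\begin{abstract}
We estimate the Schr\"odinger kernel on an arbitrary simply connected homogeneous manifold of nonpositive curvature. When there is no Euclidean factor, we obtain the same dispersive estimates as Anker, Pierfelice and Vallarino did on Damek--Ricci spaces, including the decay $|t|^{-3/2}$ for large time. Their global Strichartz estimates follow, on the whole admissible triangle and without loss of derivatives, as soon as the manifold is not flat. No spherical analysis is used. As an application, we obtain weighted Strichartz estimates for a distinguished Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

On $\R^n$ the kernel of $e^{it\Delta}$ has modulus $(4\pi|t|)^{-n/2}$. Together with the conservation of mass, this implies that the solution of
\begin{equation}\label{cauchy}
i\,\partial_tu+\Delta u=F,\qquad u(0)=f,
\end{equation}
obeys the \emph{Strichartz estimates}
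\begin{equation}\label{str}
\|u\|_{L^p(\R;L^q)}\lesssim\|f\|_{L^2}+\|F\|_{L^{\tilde p'}(\R;L^{\tilde q'})}
\end{equation}
when both couples satisfy $\frac2p+\frac nq=\frac n2$, $p\ge2$ and $(p,q)\neq(2,\infty)$; see \cite{KT}. Scaling leaves no room for other couples.

Negative curvature does leave room. On real hyperbolic spaces (see \cite{AP}, and also \cite{IS}), the estimate \eqref{str} holds whenever $(\frac1p,\frac1q)$ and $(\frac1{\tilde p},\frac1{\tilde q})$ belong to the \emph{admissible triangle}
\[
T_n=\Big\{\Big(\frac1p,\frac1q\Big)\in\Big(0,\frac12\Big]\times\Big(0,\frac12\Big):\ \frac2p+\frac nq\ge\frac n2\Big\}\cup\Big\{\Big(0,\frac12\Big)\Big\}.
\]
Anker, Pierfelice and Vallarino \cite{APV} proved this on Damek--Ricci spaces and later, with Meda and Zhang \cite{AMPVZ}, on symmetric spaces of noncompact type. Both papers depend on the inversion formula for the spherical transform. Chen \cite{C} treated nontrapping asymptotically hyperbolic manifolds under spectral assumptions. On general manifolds with nonpositive curvature and bounded geometry, Huang, Sogge, Tao and Zhang \cite{HSTZ} obtained lossless estimates at frequency $\la$ on time intervals of length $\la^{-1}\log\la$; see also \cite{HQ} for inhomogeneous estimates in the compact case.

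Damek--Ricci spaces and symmetric spaces of noncompact type are special cases of \emph{homogeneous Hadamard manifolds}, that is, simply connected homogeneous manifolds of nonpositive sectional curvature. This class was described by Heintze \cite{He} and by Azencott and Wilson \cite{AW}. Already in dimension three it contains the continuous family
\[
ds^2+e^{2s}dx^2+e^{2\beta s}dy^2,\qquad\beta>1,
\]
whose members are not harmonic, symmetric or asymptotically hyperbolic. The spectrum of a homogeneous Hadamard manifold is absolutely continuous, by a theorem of Ballmann, Mukherjee and Polymerakis \cite{BMP}. We are not aware of earlier global dispersive or Strichartz estimates in this generality.

In this paper we treat the whole class. If $M$ has no Euclidean de Rham factor, we prove the \emph{dispersive estimates}
\begin{equation}\label{disp}
\|e^{it\Delta}\|_{L^{\tilde q'}\to L^q}\lesssim
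\begin{cases}
|t|^{-n\max\{\frac12-\frac1q,\frac12-\frac1{\tilde q}\}}&\text{if }0<|t|\le1,\\
|t|^{-3/2}&\text{if }|t|>1,
\end{cases}
\end{equation}
for all $q,\tilde q\in(2,\infty]$ (Theorem \ref{thmdisp}). Our main result, Theorem \ref{main}, is that \emph{the Strichartz estimates \eqref{str} hold on all of $T_n$ for every nonflat homogeneous Hadamard manifold}. The flat case must be excluded and $T_n$ cannot be enlarged. The exponent $3/2$ is the best one valid throughout the class. On each individual manifold without Euclidean factor, the Schr\"odinger kernel has the same exponent of decay as the shifted heat kernel (Corollary \ref{heat}). Our pointwise bounds are less precise than those of \cite{APV,AMPVZ} on the spaces treated there.

Section \ref{geom} contains the geometry. In Section \ref{res} we prove weighted resolvent estimates, starting from the Rellich identity for a Busemann function, which goes back to Xavier \cite{X} and \cite{BMP}. In Section \ref{pointwise} we estimate the kernel. Decay in time comes from repeated commutation with a generator of dilations, in the spirit of \cite{JMP}, and decay in space comes from Killing fields, as in the vector field method \cite{Kl}. At high frequency we follow a point source by the parametrix of \cite{MP} until it is outgoing. We then show that it never returns, by means of a commutator with a hyperbolic tangent (compare \cite{Ka}). The two theorems are proved in Section \ref{schr}, and Section \ref{appl} deals with the distinguished Laplacian.

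Throughout, $c$ and $C$ are positive constants which may change from line to line. We write $\ip z=1+|z|$ and $\|\cdot\|=\|\cdot\|_{L^2}$. Inner products are linear in the first variable.

\section{Homogeneous Hadamard manifolds}\label{geom}

Until Theorem \ref{main}, $M$ has dimension $n$ and no Euclidean factor. We use the structure theorem of \cite{AW} in the form stated in \cite[Section 5]{BMP}. The manifold $M$ is a simply connected solvable Lie group $S=N\rtimes A$ with a left invariant metric, where $\fn=[\fs,\fs]$ is nilpotent and $\fa=\fn^\perp$ is abelian. Set $D_H=\ad H|_\fn$ for $H\in\fa$. There are an orthogonal $\ad\fa$-invariant decomposition $\fn=\bigoplus_j\fn_j$, unit vectors $\alpha_j\in\fa$ and positive definite operators $B_j$ such that
\begin{equation}\label{struct}
\tfrac12(D_H+D_H^T)=\ip{\alpha_j,H}B_j\quad\text{on }\fn_j.
\end{equation}
The $\alpha_j$ span $\fa$ and lie in an open half-space.

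By perturbing and normalizing the point of least norm in their convex hull, we find a unit vector $H_0=\sum_jc_j\alpha_j$ with $c_j>0$ and $\ip{\alpha_j,H_0}>0$ for all $j$. Thus $D=D_{H_0}$ has positive definite symmetric part. For $x=y\exp a$, with $y\in N$ and $a\in\fa$, put
\[
a_j=\ip{\alpha_j,a},\qquad b=-\ip{H_0,a},\qquad r=d(x,e).
\]
Note that $|b|\le|a|\le r$. Define $Q\in\fa$ by $\ip{Q,H}=\operatorname{tr}D_H$. The Riemannian measure is $\delta\,dy\,da$, with $\delta=e^{-\ip{Q,a}}$.

We identify $X\in\fs$ with a left invariant vector field, and write $\widetilde X$ for the right invariant one. The latter is a Killing field, so it commutes with $\Delta$. At the point $x$ we have $X=(\Ad(x)X)^{\sim}$. Let $\nabla_\fn$ and $\nabla_j$ be the components of the gradient in $\fn$ and $\fn_j$. The operators $P_H=-i(H-\frac12\ip{Q,H})$, $H\in\fa$, are selfadjoint and commute, and $e^{iP_H}u(x)=e^{-\ip{Q,H}/2}u(x\exp H)$. With $(H_i)$ an orthonormal basis of $\fa$,
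\[
\cH:=-\Delta-\tfrac14|Q|^2=L_\fa+L_\fn,\qquad L_\fa=\sum\nolimits_iP_{H_i}^2,\quad L_\fn=\nabla_\fn^*\nabla_\fn .
\]
We also have
\begin{equation}\label{inter}
\nabla_\fn\, e^{iP_H}=e^{iP_H}e^{-D_H^T}\,\nabla_\fn .
\end{equation}
Set $P=P_{-H_0}$. Then $\nabla_\fn P=(P-iD^T)\nabla_\fn$, which gives the Rellich identity
\begin{equation}\label{rellich}
-\operatorname{Im}\ip{Pu,\cH u}=\operatorname{Re}\ip{D^T\nabla_\fn u,\nabla_\fn u}\ge c\,\|\nabla_\fn u\|^2 .
\end{equation}

Let $\fs_0=\R H_0\oplus\fn$. Using Hilbert--Schmidt norms, we introduce the weights
\[
\omega(x)=\|\Ad x|_{\fs_0}\|\ge1,\qquad w=\log\omega,\qquad \nu(x)=\omega(x)^{-1}\|\Ad x|_\fn\|\le1 .
\]
By a \emph{derivative} we mean a product of left and right invariant vector fields. Since $X\Ad x=\Ad x\,\ad X$, $\widetilde X\Ad x=\ad X\Ad x$ and $[\fs,\fs]=\fn$,
\begin{equation}\label{der}
\begin{gathered}
\text{all derivatives of positive order of $w$ and $\log\nu$ are bounded;}\\
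\text{those of $w$ which contain a left invariant field are $O(\nu)$.}
\end{gathered}
\end{equation}
In particular $\nu\gtrsim e^{-Cr}$. Finally, let $\Theta$ be the Jacobian of the Riemannian exponential map $\operatorname{Exp}$ at $e$, so that the measure is $\Theta\,r^{n-1}dr\,dv$ in polar coordinates.

\begin{lemma}\label{size}
For $x=y\exp a$ we have $\|\Ad y\|\lesssim\omega(x)^C$ and $a_j\le C(1+w(x))$. Moreover $\omega(x)+\omega(x^{-1})\gtrsim e^{cr}$ and $\Theta(x)\gtrsim e^{cr}$.
\end{lemma}

\begin{proof}
If $y=\exp X$, then $H_0-\Ad(x)H_0=DX+\frac12[X,DX]+\cdots$. Solving along the lower central series, we see that $X$ is a polynomial in the left side. Hence $|X|+\|\Ad y^{\pm1}\|\lesssim\omega^C$, and so $\|e^{D_a}\|\lesssim\omega^C$. By \eqref{struct} this bounds $a_j$ from above. Applying the bound to $x^{-1}$ too, we get $|a|\lesssim1+w(x)+w(x^{-1})$. Also $y=\exp(sH_0)\exp(e^{-sD}X)\exp(-sH_0)$ for all $s$, so $r(y)\lesssim\log(2+|X|)$. This proves the third inequality.

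Let $r\ge1$ and $|X|=1$. Along the geodesic from $e$ to $x$, subtract from $\widetilde X$ the Jacobi field with boundary values $X$ and $0$. By Hessian comparison, the difference has bounded derivative at $e$, where it vanishes. Hence $|\Ad(x^{-1})X|=|\widetilde X(x)|\lesssim r\|d\operatorname{Exp}\|$. All singular values of $d\operatorname{Exp}$ are at least $1$, so $\omega(x^{-1})\lesssim r\,\Theta(x)$. We conclude by the symmetry $\Theta(x)=\Theta(x^{-1})$.
\end{proof}

Call a smooth function \emph{tempered} if it and each of its covariant derivatives are bounded by a power of $1+r$. Let $V=r\partial_r$.

\begin{lemma}\label{temp}
The functions $r^2$ and $\log\Theta$ are tempered. If $u$ is smooth, $j\ge0$ and $(V+j)u$ is tempered, then $u$ is tempered.
\end{lemma}

\begin{proof}
Put $F_k=\nabla^k(r^2/2)$. Then $F_1=V$ and, by comparison, $I\le F_2\le C(1+r)$. Differentiating $|F_1|^2=r^2$ exactly $k\ge3$ times gives
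\[
\nabla_VF_k+\sum\nolimits_{i=1}^kF_2^{(i)}F_k-F_k=G_k .
\]
Here $F_2^{(i)}$ is $F_2$ acting on the $i$-th index, and $G_k$ is a polynomial in $F_1,\dots,F_{k-1}$ and in covariant derivatives of the curvature, which are bounded. Pairing with $F_k$ and using $F_2\ge I$, we get $r\partial_r|F_k|\le|G_k|$. By induction $r^2$ is tempered.

In the same way, $k$ differentiations of $(V+j)u=g$ give
$r\partial_r|\nabla^ku|\lesssim|\nabla^kg|+(1+r)^{C_k}\sum_{i<k}|\nabla^iu|$.
This proves the last assertion, which applies to $V\log\Theta=\Delta(r^2/2)-n$.
\end{proof}

The next lemma says that $b$ grows linearly along all but exponentially few geodesics $\gamma_v$ issued from $e$. Its local step is a version of the volume lemma of \cite{BR}.

\begin{lemma}\label{drift}
There is $c_1>0$ such that the set of unit vectors $v$ with $b(\gamma_v(r))\le c_1r$ has measure $O(e^{-cr})$.
\end{lemma}

\begin{proof}
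The left translated velocity $\xi=H+X\in\fa\oplus\fn$ of a geodesic solves $\dot\xi=(\ad\xi)^T\xi$. Thus
\[
\dot H=O(|X|^2),\qquad\dot X=D_H^TX+O(|X|^2),\qquad \dot b=-\ip{H_0,\xi},\qquad\ddot b=\ip{DX,X}.
\]
So $b$ is convex, and $\int_0^\infty|X|^2dt\le C$ if $|\xi|\le2$.

Choose $c_0\in(0,1)$ such that $-\ip{H_0,H}>c_0|H|$ whenever $H\neq0$ and all $\ip{\alpha_j,H}\le0$. Let
\[
\mathcal K=\{\xi:1\le|\xi|\le2,\ -\ip{H_0,\xi}\le c_0|\xi|\},
\]
and let $E_T$ be the set of data whose orbit stays in $\mathcal K$ on $[0,T]$. We claim that $|E_T|\lesssim e^{-cT}$.

Each $H_*\in\mathcal K\cap\fa$ is an equilibrium, and the sum $\fn^+$ of the $\fn_j$ with $\ip{\alpha_j,H_*}>0$ is nonzero. Write the difference of two orbits as $\zeta^++\zeta^-$, with $\zeta^+\in\fn^+$ and $\zeta^-\perp\fn^+$. By \eqref{struct}, while both orbits stay in a small ball around $H_*$,
\[
\tfrac d{dt}\big(|\zeta^+|^2-|\zeta^-|^2\big)\ge c\,\big(|\zeta^+|^2-|\zeta^-|^2\big).
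\]
Hence the data which stay in the ball for a time $T$ meet each translate of $\fn^+$ in a set of diameter $O(e^{-cT/2})$. By Fubini's theorem they have exponentially small measure. Cover $\mathcal K\cap\fa$ by finitely many such open balls.

Fix large constants $J$ and $\Lambda$, and let $T$ be large. For any orbit from $E_T$, one of the intervals $[s,\Lambda s]$, with $s=\Lambda^{-i}T$ and $1\le i\le J$, satisfies $\int_s^{\Lambda s}|X|^2\le C/J$. Since $|\dot X|\lesssim|X|$, on this interval $X$ is small and $H$ is almost constant. So the orbit stays in one of the balls. The Jacobian of the flow at time $s$ is at least $e^{-Cs}$, so these orbits account for a measure $O(e^{Cs-c(\Lambda-1)s})$. This proves the claim.

If $\dot b(2T)\le c_0$ along $\gamma_v$, then $sv\in E_T$ for $1\le s\le2$. Otherwise, taking $T=c_0r/8$, we get $b(\gamma_v(r))\ge-2T+c_0(r-2T)>c_0r/2$.
\end{proof}

\section{Spectral projections and resolvent estimates}\label{res}

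Let $\fD$ be the class of finite sums $g\,\mathcal D$, where $\mathcal D$ is a left invariant differential operator and $g$ is a matrix function which is bounded with all its derivatives. It is stable under adjoints, and under commutators with $w$ and $\widetilde X$. Set
\[
\cB u=(\nabla_\fn u,\ \nu^{1/2}u).
\]
From \eqref{der} and the fact that $\fn$ is an ideal, we get
\begin{equation}\label{comm}
\cB\cH=(\cH+\mathcal M)\cB,\qquad[w,\cB],\ [\widetilde X,\cB]\in\fD\cB,\qquad[\cH,w]\in\cB^*\fD\cB ,
\end{equation}
where $\mathcal M\in\fD$ has order one and acts separately on the two components. By ellipticity, $\|v\|_{H^{2k}}\asymp\|(\cH+\mathcal M)^kv\|+\|v\|$.

Write $\Pi_\la=\mathbf 1_{[0,\la^2]}(\cH)$, and let $\delta_e$ be the Dirac mass at $e$. The integral kernel of $\phi(\cH)$ at $(x,x')$ is $(\phi(\cH)\delta_e)(x'^{-1}x)$.

\begin{lemma}\label{low}
Let $\la>0$ and $2<q\le\infty$. Then
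\begin{itemize}
\item[(i)] $\|\Pi_\la\|_{L^2\to L^q}\lesssim\la^{3/2}\ip\la^C$;
\item[(ii)] if $|\phi|\le\mathbf 1_{[0,\la^2]}$ on $[0,\infty)$, then $|\phi(\cH)\delta_e|\lesssim\la^3\ip\la^Ce^{-cr}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Sobolev embedding we may assume $\la\le1$. Let $u=\Pi_\la u$ and $\|u\|\le1$. By \eqref{rellich}, $\|\nabla_\fn u\|^2\lesssim\|Pu\|\,\|\cH u\|\le\la^3$. The same holds for $\cH^ku$, so $\nabla_\fn u=O(\la^{3/2})$ in every $H^s$ by \eqref{comm}. Therefore
\[
\|P^2u\|\le\|L_\fa u\|\le\|\cH u\|+\|L_\fn u\|\lesssim\la^{3/2}.
\]
Since $[\cH^k,P^2]\in\fD\nabla_\fn$, also $P^2u=O(\la^{3/2})$ in every $H^s$, hence in $L^q$. The norm of $e^{-isP}$ on $L^q$ is $e^{-s\ip{Q,H_0}(1/2-1/q)}$, which decays exponentially as $s\to+\infty$. Thus $u=-\int_0^\infty s\,e^{-isP}P^2u\,ds$, and (i) follows.

(ii) Put $u^*(x)=\sup_{B(x,1)}(|u|+|\nabla u|)$. By local elliptic regularity, (i) also bounds $\|(\Pi_\la f)^*\|_{q}$. By duality, $\Pi_\la\delta_e$ and $\Pi_\la\widetilde X\delta_e$ are $O(\la^{3/2}\ip\la^C)$ in $L^2$. Hence, for $u=\phi(\cH)\delta_e$ and a unit vector $X\in\fs_0$,
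\[
\|u^*\|_4+\|(\widetilde Xu)^*\|_4\lesssim\mathcal N:=\la^3\ip\la^C .
\]
Let $Y=\Ad(x^{-1})X\in\fs_0$ and $g(s)=u(\exp(sX)x)=u(x\exp sY)$. No element of $\ad\fs_0$ has a nonzero imaginary eigenvalue. So $\exp$ is a diffeomorphism of $\fs_0$ onto the closed subgroup $N\exp\R H_0$ \cite{Di}. Consequently the curve $x\exp sY$ spends a time $O(|Y|^{-1})$ in any unit ball, and $\|g\|_4+\|g'\|_4\lesssim|Y|^{-1/4}\mathcal N$. The same bound follows for $|g(0)|$, whence $|u(x)|\lesssim\omega(x^{-1})^{-1/4}\mathcal N$. As $\cH$ is real, the integral kernel is symmetric and $u(x)=u(x^{-1})$. Now apply Lemma \ref{size}.
\end{proof}

The identity \eqref{rellich} controls only $\nabla_\fn u$. The following inequality recovers $u$ itself.

\begin{lemma}\label{hardy}
Uniformly in $E\in\R$ and $u\in H^2$,
\[
\|\nu^{1/2}u\|\lesssim\|\nabla_\fn u\|+\|(L_\fa-E)u\| .
\]
\end{lemma}

\begin{proof}
Since $D$ is invertible, we may replace $\nu$ by $\nu_Y=\omega^{-1}|\Ad(x)DY|$, where $Y$ is a unit vector in some $\fn_j$. On a line $x\exp\R Y$ we have $\nu_Y\le|p'|/|p|$, where $p(s)=\Ad(x\exp sY)H_0$ is a polynomial of degree at most $n$. So $\nu_Y\lesssim\min\{1,\sum_i|s-s_i|^{-1}\}$, the $s_i$ being the roots of the nonzero components of $p$. Hence $\int\nu_Y^2\,ds\le C$ on every line. The one-dimensional Sobolev inequality and integration over the lines give $\|\nu_Yv\|^2\lesssim\|v\|\,\|Yv\|$, and therefore
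\begin{equation}\label{gn}
\|\nu_Y^{1/2}v\|\lesssim\|v\|^{3/4}\,\|\nabla_jv\|^{1/4}.
\end{equation}

Write $L_\fa-E=P_j^2-K$, with $P_j=P_{\alpha_j}$, and set $F=(L_\fa-E)u$. The operator $K$ is a function of the $P_H$ with $H\perp\alpha_j$. For such $H$, \eqref{struct} and \eqref{inter} show that $e^{iP_H}$ preserves the closed form $\|\nabla_jv\|^2$. So bounded functions of $K$ commute with $\nabla_j^*\nabla_j$.

Fix a small $\eps>0$ and let $v_0=\mathbf 1_{K\ge-\eps^2}u$. Then $\|u-v_0\|\le\eps^{-2}\|F\|$. For $s\ge0$ put
\[
v_s=\big(2\cos(s\sqrt K)\,e^{isP_j}-e^{2isP_j}\big)v_0 ,
\]
so that $v_0-v_s=2e^{isP_j}\big(\cos sP_j-\cos s\sqrt K\big)v_0$. The function $\mu\mapsto\cos s\sqrt\mu$ has Lipschitz constant at most $s^2e^{\eps s}/2$ on $[-\eps^2,\infty)$. Using this, \eqref{struct} and \eqref{inter}, we get
\[
\|v_0-v_s\|\le s^2e^{\eps s}\|F\|,\qquad\|\nabla_jv_s\|\le3e^{(\eps-c)s}\|\nabla_ju\|,
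\]
with $c$ independent of $\eps$. Take $\eps<c/4$. By \eqref{gn}, $\nu_Y^{1/2}v_k\to0$ in $L^2$ as $k\to\infty$, and $\sum_{k\ge0}\|\nu_Y^{1/2}(v_k-v_{k+1})\|\lesssim\|F\|^{3/4}\|\nabla_ju\|^{1/4}$.
\end{proof}

Let $\cS$ be the Fr\'echet space of vector valued functions $g$ such that $w^k\mathcal Dg\in L^2$ for every $k\ge0$ and every derivative $\mathcal D$. For $z=E+i\eta$ with $0<|\eta|\le1$, set $R(z)=(\cH-z)^{-1}$ and $\cR(z)=\cB R(z)\cB^*$. Call a family $\mathcal T(z)$ \emph{moderate} if, for each seminorm $\mathsf p$ of $\cS$, there are a continuous seminorm $\mathsf p'$ and $C$ such that
\[
\mathsf p(\mathcal T(z)g)+|z|^{-1/2}\,\mathsf p\big(\mathcal T(z)g-\mathcal T(\bar z)g\big)\le\ip z^C\,\mathsf p'(g).
\]
Continuous operators independent of $z$ are moderate, and so are products of moderate families.

\begin{prop}\label{lap}
The family $\cR(z)$ is moderate.
\end{prop}

\begin{proof}
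Let $f\in H^\infty$ and $u=R(z)f$. Pairing the equation with $u$ gives $|\eta|\|u\|^2\le|\ip{u,f}|$ and $|\eta|\|Pu\|^2\le2|z|\,|\ip{u,f}|$. Thus \eqref{rellich} yields
\[
\|\nabla_\fn u\|^2\lesssim|\ip{Pu,f}|+|\eta|\,\|u\|\,\|Pu\|\lesssim|\ip{Pu,f}|+|z|^{1/2}|\ip{u,f}| .
\]
From $(\cH+\mathcal M)\nabla_\fn u=\nabla_\fn f+z\nabla_\fn u$ we get $\|L_\fn u\|\lesssim\|\nabla_\fn u\|_{H^1}\lesssim\|f\|+\ip z\|\nabla_\fn u\|$. Since $(L_\fa-E)u=f+i\eta u-L_\fn u$, Lemma \ref{hardy} implies
\begin{equation}\label{apriori}
\|\cB u\|^2\lesssim\|f\|^2+\ip z^2\big(|\ip{Pu,f}|+|z|^{1/2}|\ip{u,f}|\big).
\end{equation}

If $f=\cB^*g$, both pairings are $O(\|\cB u\|\,\|g\|_{H^1})$. Hence $\|\cR(z)g\|\lesssim\ip z^C\|g\|_{H^1}$. For general $f$, \eqref{apriori} gives $|\eta|\,\|\cB R(z)f\|^2\lesssim|z|^{1/2}\ip z^2\|f\|^2$. Since
\[
\cR(z)-\cR(\bar z)=2i\eta\,\cB R(z)\,(\cB R(z))^*,
\]
this difference has norm $O(|z|^{1/2}\ip z^2)$ on $L^2$. Both bounds extend to higher Sobolev norms, because $(\cH+\mathcal M)\cR=\cR(\cH+\mathcal M^*)$.

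Finally, $[w,R]=R[\cH,w]R$ and $[\widetilde X,R]=0$. These identities are justified for $\eta\ne0$ by truncating $w$ and by taking difference quotients. By \eqref{comm}, $[w,\cR]$ and $[\widetilde X,\cR]$ lie in $\fD\cR+\cR\fD+\cR\fD\cR$. So in $w^k\widetilde X_1\cdots\widetilde X_l\cR g$ we may move all the factors $w$ and $\widetilde X_i$ onto $g$. What remains in front is a finite sum of products of copies of $\cR$ and elements of $\fD$. The Sobolev bounds apply to these products and, by telescoping, to their differences at $z$ and $\bar z$.
\end{proof}

\section{Pointwise kernel estimates}\label{pointwise}

Let $h_\tau=e^{-\tau\cH}\delta_e$ for $\operatorname{Re}\tau\ge0$, and $s_t=h_{it}$. Up to a factor of modulus one, $s_t$ is the convolution kernel of $e^{it\Delta}$. Fix a real $\psi\in C_c^\infty((0,1))$ with $\sum_{\la\in2^{\mathbb Z}}\psi(\la^{-2}E)=1$ for $E>0$, and set
\[
U_\la(t)=\psi(\la^{-2}\cH)\,e^{-it\cH},\qquad s_{t,\la}=U_\la(t)\delta_e .
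\]
By Lemma \ref{low}, $0$ is not an eigenvalue of $\cH$, so $e^{-it\cH}=\sum_\la U_\la(t)$.

\begin{prop}\label{kernel}
There is $c>0$ such that the following hold for $2<q,\tilde q\le\infty$.
\begin{itemize}
\item[(i)] Let $0<\eps<1$ and $\ell\ge0$. If $\la\le1$ or $|t|\ge\la^{\eps-1}$, then
\[
\|e^{cr}s_{t,\la}\|_\infty+\|U_\la(t)\|_{L^{\tilde q'}\to L^q}\lesssim\la^3(1+\la^2|t|)^{-\ell}.
\]
\item[(ii)] For $t\neq0$,
\[
\|e^{cr}s_t\|_\infty+\|s_t\|_q\lesssim
\begin{cases}|t|^{-n/2}&\text{if }|t|\le1,\\ |t|^{-3/2}&\text{if }|t|>1.\end{cases}
\]
\end{itemize}
\end{prop}

The proof takes three lemmas. The first gives decay in time, with a loss of derivatives.

\begin{lemma}\label{long}
For all $\ell$, $\la$ and $t$, we have $\|s_{t,\la}\|_\infty\lesssim\la^3\ip\la^{C_\ell}(1+\la^2|t|)^{-\ell}$.
\end{lemma}

\begin{proof}
Let $\Gamma=i\sum_l\ip{a,H_l}P_{H_l}$, which generates the dilations of $\fa$. Then $[\cH,\Gamma]=2\cH-W$, with $W=2L_\fn+[\Gamma,L_\fn]$. Hence
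\begin{equation}\label{scale}
2z\partial_zR=[\Gamma,R]-2R+RWR .
\end{equation}
All these operators preserve the space of functions whose left invariant derivatives lie in $(1+r)^{-k}L^2$ for all $k$, and we compute on that space. Put $W_k=(\ad\Gamma)^kW$. The operator $\Gamma-ia_jP_{\alpha_j}$ commutes with $\nabla_j^*\nabla_j$ and with $a_jP_{\alpha_j}$. Therefore
\[
W_k=\sum\nolimits_j\nabla_j^*\,c_{jk}(a_j)\,\nabla_j
\]
for some matrix polynomials $c_{jk}$.

We claim that $W_k=\cB^*\mathcal W_k\cB$, with $\mathcal W_k$ continuous on $\cS$. It suffices to factor $a_j^kY$ through $\cB$, for $Y\in\fn_j$. Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$, and put $\zeta_j=\zeta(a_j+C_0w)$ with $C_0$ large. On the support of $\zeta_j$ we have $|a_j|\lesssim1+w$, by Lemma \ref{size}. So multiplication by $\zeta_ja_j^k$ is continuous on $\cS$.

On the support of $1-\zeta_j$ we have $a_j\le1-C_0w$. The ideal $\mathfrak i$ of $\fs$ generated by $\fn_j$ is spanned by iterated brackets, of bounded length, of $\fn_j$ with elements of $\fn$. By \eqref{struct} and Lemma \ref{size}, on this support
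\[
\|\Ad x|_{\mathfrak i}\|\lesssim\min\{\omega^Ce^{ca_j},\ \nu\omega\}\lesssim\nu^{1/2}e^{ca_j/4}.
\]
This bounds $\Ad(x)Y$ and all its derivatives. Since $Y=(\Ad(x)Y)^\sim$, we get $(1-\zeta_j)a_j^kY=\sum_ig_i\,\nu^{1/2}\widetilde X_i$, where the $g_i$ are bounded with all their derivatives. As $\nu^{1/2}\widetilde X=(\widetilde X-\frac12\widetilde X\log\nu)\nu^{1/2}$, the claim follows.

The derivation $2z\partial_z-\ad\Gamma$ sends $R$ to $RWR-2R$, by \eqref{scale}, and $W_k$ to $-W_{k+1}$. So $(z\partial_z)^kR$ is a linear combination of terms $\Gamma^i\,Z\,\Gamma^{i'}$, with $Z=RW_{k_1}R\cdots W_{k_l}R$. By the claim and Proposition \ref{lap}, $\cB Z\cB^*$ is moderate.

Let $f\in C_c^\infty(B(e,1))$, $g\in C_c^\infty(B(x,1))$ and $F_k(z)=(z\partial_z)^k\ip{R(z)f,g}$. Write $\Gamma^{i'}f=\cB^*(0,\nu^{-1/2}\Gamma^{i'}f)$, and similarly for $(\Gamma^*)^ig$. We obtain
\[
|F_k(z)-F_k(\bar z)|\lesssim|z|^{1/2}\ip z^{C_k}e^{Cr(x)}\|f\|_{H^{s}}\|g\|_{H^{s}},
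\]
where $s$ depends on $k$ but $C$ does not. By Stone's formula, the spectral measure of $(f,g)$ has a smooth density $\mu$ on $(0,\infty)$, and $(E\partial_E)^k\mu(E)$ obeys the same bound with $z=E$.

A local elliptic parametrix gives $\delta_e=(1+\cH)^lf_1+f_2$ for large $l$, with $f_1,f_2\in H^s$ supported in $B(e,1)$. By translation the same holds at $x$. Integrating by parts $k$ times in $E$, we find
\[
|s_{t,\la}(x)|\lesssim\la^3\ip\la^{C_k}(1+\la^2|t|)^{-k}e^{Cr(x)} .
\]
Since $k$ is arbitrary, a weighted geometric mean with Lemma \ref{low}(ii) finishes the proof.
\end{proof}

We turn to frequencies $\la\ge1$, and write $\sigma=\la^{-2}$. Consider the parametrix
\[
p_\tau=(4\pi\tau)^{-n/2}e^{-r^2/4\tau}\,\Theta^{-1/2}\sum\nolimits_{k=0}^K\tau^ku_k ,
\]
where $u_0=1$ and $u_k$ is the smooth solution of $(V+k)u_k=-\Theta^{1/2}\cH(\Theta^{-1/2}u_{k-1})$. By Lemma \ref{temp}, the $u_k$ are tempered.

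\begin{lemma}\label{param}
Given $\ell$, there are $K$ and $\eps_0\in(0,\frac12]$ such that, for $0<\eps\le\eps_0$ and every integer $m\ge0$,
\[
\|\sigma^m\partial_\tau^m(h_\tau-p_\tau)\|_{H^n}\lesssim\la^{-\ell}\qquad\text{if }\tau=\sigma+it,\ |t|\le2\la^{\eps-1}.
\]
\end{lemma}

\begin{proof}
By Cauchy's formula it suffices to treat $m=0$ in the region $\operatorname{Re}\tau\ge\sigma/2$, $|\tau|\le4\la^{\eps-1}$. The transport equations give
\[
e_\tau:=(\partial_\tau+\cH)p_\tau=(4\pi\tau)^{-n/2}\tau^Ke^{-r^2/4\tau}\,\cH(\Theta^{-1/2}u_K).
\]
For $\tau'$ in the segment $(0,\tau]$ we have $|e^{-r^2/4\tau'}|\le e^{-cr^2\la^{-2\eps}}$. In polar coordinates the factor $\Theta^{-1}$ cancels the density, so $\|e_{\tau'}\|_{H^n}\lesssim|\tau'|^{K-3n/2}\la^{C_K\eps}$. Moreover $p_{\tau'}\to\delta_e$ as $\tau'\to0$ along the segment. Hence $p_\tau-h_\tau=\int_0^\tau e^{-(\tau-\tau')\cH}e_{\tau'}\,d\tau'$. Since $|\tau|\lesssim\la^{-1/2}$, it remains to choose $K$ large and then $\eps_0$ small.
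\end{proof}

\begin{lemma}\label{high}
Let $\eps>0$ and $\ell\ge0$. Then $\|s_{t,\la}\|_\infty\lesssim\la^{-\ell}\ip t$ for $\la\ge1$ and $|t|\ge\la^{\eps-1}$.
\end{lemma}

\begin{proof}
We may assume that $t>0$ and that $\la$ is large. We may also decrease $\eps$, since this strengthens the statement. Parameters are chosen in this order: $\ell$, then $K$ and an integer $J$, then $\eps$, and finally $m$. Set
\[
T=\la^\eps,\qquad t_0=T/\la,\qquad\tau=\sigma+it_0,\qquad\kappa=\frac{t_0}{2|\tau|^2}\asymp\la^{1-\eps},\qquad\varrho=\tfrac12c_1T^{1/2}.
\]
Let $u(t)=e^{-it\cH}\sigma^m\partial_\tau^mh_\tau$. Then $\|u(t)\|_{H^{2n}}\lesssim\la^C$, with $C$ depending only on $n$.

\emph{Step 1: $u(0)$ is outgoing.} We claim that
\begin{equation}\label{out}
\|\mathbf 1_{b\le\varrho}\,u(0)\|+\|\mathbf 1_{P\le\kappa/2}\,u(0)\|\lesssim\la^{-\ell}.
\end{equation}
Write $\sigma^m\partial_\tau^mp_\tau=e^{i\kappa r^2/2}\Theta^{-1/2}g$. Direct differentiation and Lemma \ref{temp} give
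\begin{align*}
|g|&\lesssim\la^{n/2}(1+r)^{C}\,(T^{-1}+r^2T^{-2})^m\,e^{-r^2/8T^2},\\
|\nabla^jg|&\lesssim\la^{n/2}(1+r)^{C_j}\,e^{-r^2/16T^2},
\end{align*}
where the exponents $C,C_j$ depend on $K$ but not on $m$ or $\eps$.

Let $v=\zeta(b-\varrho)\,\sigma^m\partial_\tau^mp_\tau$, with $\zeta$ as above. The part that we have cut off has $L^2$ norm $O(\la^{n/2}T^{C-m})$ on $\{r\le T^{1/2}\}$. Elsewhere it is supported in $\{b\le c_1r\}$, and has norm $O(\la^{n/2}e^{-cT^{1/2}})$ by Lemma \ref{drift}. For large $m$, Lemma \ref{param} thus gives $\|u(0)-v\|\lesssim\la^{-\ell}$. This bounds the first term of \eqref{out}.

After multiplication by $\delta^{1/2}$, the operator $P$ becomes $-i\partial_b$ on the lines $x\exp\R H_0$. As $b$ is convex and $b(e)=0$, on the support of $v$ we have
\[
\partial_b(r^2/2)=\ip{\nabla b,V}=r\partial_rb\ge b\ge1 .
\]
So for $\xi\le\kappa/2$ the phase $\kappa r^2/2-\xi b$ has derivative at least $(\kappa+|\xi|)/3$ along these lines. Its higher derivatives are $\kappa$ times tempered functions. After $J$ integrations by parts, the Fourier transform of $\delta^{1/2}v$ on a line is bounded at $\xi$ by a constant times
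\[
(\kappa+|\xi|)^{-J}\la^{n/2}\int\delta^{1/2}\Theta^{-1/2}(1+r)^{C_J}e^{-r^2/16T^2}\,db .
\]
Apply the Cauchy--Schwarz inequality, using $|b|\le r$, and integrate over $\xi$ and over the lines. We get $\|\mathbf 1_{P\le\kappa/2}v\|\lesssim\kappa^{1/2-J}\la^{n/2}T^{C_J}$. This is $O(\la^{-\ell})$ for $J$ large and $\eps$ small, which proves \eqref{out}.

\emph{Step 2: $u(t)$ stays outgoing.} Let $\chi(\xi)=\tanh\theta(\xi-\kappa/4)$, where $\theta>0$ is small and depends only on $D$. This function is bounded and holomorphic for $|\operatorname{Im}\xi|<1/\theta$. Apply \eqref{inter} and Fourier inversion to $\chi(\xi)e^{-\eta\xi^2}$, and let $\eta\to0$. This gives $\nabla_\fn\chi(P)=\chi(P-iD^T)\nabla_\fn$. Since $L_\fa$ commutes with $P$,
\[
\tfrac d{dt}\ip{\chi(P)u,u}=-2\operatorname{Im}\ip{\chi(P-iD^T)\nabla_\fn u,\nabla_\fn u}.
\]
For real $\xi$ and $s=\theta(\xi-\kappa/4)$, the identity $\tanh(s+z)-\tanh s=\frac{\sech^2s\,\tanh z}{1+\tanh s\tanh z}$ shows that
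\[
\chi(\xi-iD^T)=\tanh s-i\theta\sech^2s\,\big(D^T+O(\theta)\big)
\]
uniformly in $\xi$. Hence $\ip{(1-\chi(P))u,u}$ is nonincreasing. With \eqref{out}, this gives
\begin{equation}\label{mom}
\|\mathbf 1_{P\le\kappa/4}\,u(t)\|\lesssim\la^{-\ell}\qquad\forall t\ge0.
\end{equation}

Next let $\varphi=\sech(b-\varrho/2)$. The Fourier transform of $\sech$ decays exponentially, so \eqref{mom} implies $\|\mathbf 1_{P\le0}\,\varphi u(t)\|\lesssim\la^{-\ell}$. As $\cH-P^2$ commutes with $b$,
\[
\tfrac d{dt}\ip{\tanh(b-\varrho/2)u,u}=2\ip{P\varphi u,\varphi u}\ge-C'\la^{C-\ell}.
\]
Using \eqref{out} again, we get $\|\mathbf 1_{b\le\varrho/2}\,u(t)\|^2\lesssim\la^{C-\ell}\ip t$. Interpolation with the $H^{2n}$ bound on unit balls yields
\[
|u(t,x)|\lesssim\la^{C-\ell/4}\ip t\qquad\text{if }t\ge0,\ r(x)\le\varrho/2-1,
\]
where $C$ depends only on $n$.

\emph{Step 3: conclusion.} Write $\psi(E)(-E)^{-m}e^E=\int G(s)e^{-isE}ds$, with $G$ a Schwartz function. Then
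\[
s_{t,\la}=\int G(s)\,u(t-t_0+\sigma s)\,ds .
\]
If $t\ge2t_0$, negative times occur only for $s\le-\la$, and their contribution decays faster than any power of $\la$. So $|s_{t,\la}(x)|\lesssim\la^{C-\ell/4}\ip t$ when $r(x)\le\varrho/2-1$. For the other $x$, Lemma \ref{low}(ii) gives the bound $\la^Ce^{-c\varrho}$. Since $\ell$ is arbitrarily large and $\eps$ arbitrarily small, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
(i) For $\la\le1$, Lemma \ref{long} gives $\|s_{t,\la}\|_\infty\lesssim\la^3(1+\la^2|t|)^{-\ell}$ for all $\ell$. For $\la\ge1$, the same follows from the geometric mean of Lemmas \ref{long} and \ref{high}. By Lemma \ref{low}, we also have
\[
\|e^{cr}s_{t,\la}\|_\infty+\|U_\la(t)\|_{L^{\tilde q_0'}\to L^{q_0}}\lesssim\la^3\ip\la^C\qquad\forall q_0,\tilde q_0>2 .
\]
Interpolate, with $q_0=(1-\vartheta)q$, $\tilde q_0=(1-\vartheta)\tilde q$ and $\vartheta>0$ small. The factor $\ip\la^C$ is absorbed because $\la^2|t|\ge\la$ when $\la>1$.

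(ii) For $|t|>1$, sum (i) over $\la$, using $\sum_\la\la^3(1+\la^2|t|)^{-2}\lesssim|t|^{-3/2}$.

Let $|t|\le1$, and take $K$ and $\eps$ from Lemma \ref{param} with $\ell=1$. Let $\la\ge1$ be the largest dyadic number with $|t|\le\la^{\eps-1}$. By (i), the frequencies above $\la$ contribute $O(1)$. The remaining part of the kernel has the form
\[
s_t^0=\int G(s)\,h_{\sigma+i(t+\sigma s)}\,ds,
\]
with $G$ a fixed Schwartz function. Up to an error $O(\la^{-1})$ in $H^n\subset L^2\cap L^\infty$, we may restrict the integral to $|\sigma s|\le|t|/2$ and replace $h$ by $p$. The result is bounded by a constant times $|t|^{-n/2}(1+r)^C\Theta^{-1/2}$. By Lemma \ref{size}, the function $(1+r)^C\Theta^{-1/2}$ decays exponentially and lies in $L^q$ for all $q>2$. This proves the $L^q$ bound. Together with Lemma \ref{low}(ii), it also gives
\[
|s_t^0|\lesssim|t|^{-n/2}e^{-cr}+\min\{\la^{-1},\la^Ce^{-cr}\}\lesssim|t|^{-n/2}e^{-c'r}.\qedhere
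\]
\end{proof}

The exponent $3/2$ is attained on $\mathbb H^3$. On a given manifold, the best exponent is that of the heat kernel.

\begin{corollary}\label{heat}
Let $\gamma>0$. If $h_t(e)\lesssim t^{-\gamma}$ for $t\ge1$, then $\|s_t\|_\infty\lesssim|t|^{-\gamma'}$ for $|t|\ge1$ and every $\gamma'<\gamma$. Conversely, if $\|s_t\|_\infty\lesssim|t|^{-\gamma}$ for $|t|\ge1$, then $h_t(e)\lesssim t^{-\gamma}$ for $t\ge1$.
\end{corollary}

\begin{proof}
We have $\|s_{t,\la}\|_\infty\lesssim\|\Pi_\la\delta_e\|^2\lesssim h_{\la^{-2}}(e)$. Use this for $\la\le|t|^{\eps-1/2}$, and Proposition \ref{kernel}(i) for the other $\la$.

Conversely, choose a Schwartz function $G$ with $\int G(s)e^{-isE}ds=e^{-E}$ for $E\ge0$. By adjusting this Fourier transform on $E<0$, we can make $G$ vanish at $0$ to an order greater than $\gamma$. Then $h_t(e)$ is the pairing of the tempered distribution $t'\mapsto s_{t'}(e)$ with $t^{-1}G(t'/t)$. After a smooth partition, the regions $|t'|\le2$ and $|t'|\ge1$ both contribute $O(t^{-\gamma})$.
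\end{proof}

\section{Schr\"odinger equation on homogeneous Hadamard manifolds}\label{schr}

\begin{theorem}\label{thmdisp}
Let $M$ be a homogeneous Hadamard manifold of dimension $n$ without Euclidean factor. Then the dispersive estimates \eqref{disp} hold for all $2<q,\tilde q\le\infty$.
\end{theorem}

\begin{proof}
For $|t|>1$, sum Proposition \ref{kernel}(i) over $\la$. For $|t|\le1$, part (ii) bounds $e^{it\Delta}$ by $C|t|^{-n/2}$ from $L^1$ to $L^q$ and from $L^{q'}$ to $L^\infty$, for every $q>2$. Interpolate these bounds with unitarity on $L^2$.
\end{proof}

From now on a Euclidean factor is allowed. As in \cite{AP,APV}, we treat short and long time differences separately.

\begin{theorem}\label{main}
Let $M$ be a nonflat homogeneous Hadamard manifold of dimension $n$. If $(\frac1p,\frac1q)$ and $(\frac1{\tilde p},\frac1{\tilde q})$ belong to $T_n$, then the solution of \eqref{cauchy} satisfies
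\[
\|u\|_{L^p(\R;L^q(M))}\lesssim\|f\|_{L^2(M)}+\|F\|_{L^{\tilde p'}(\R;L^{\tilde q'}(M))}.
\]
\end{theorem}

\begin{proof}
By the de Rham decomposition, $M=S\times\R^d$, with $S$ as in Section \ref{geom} and $0\le d<n$. Up to a phase, the propagator is $U(t)=e^{-it\cH}\otimes e^{it\Delta_{\R^d}}$. By Proposition \ref{kernel}, $\|U(t)\|_{L^1\to L^\infty}\lesssim|t|^{-n/2}$ for $|t|\le2$. By \cite[Theorem 1.2]{KT}, the homogeneous and retarded estimates hold on intervals of length $2$ for couples on the lower edge of $T_n$. H\"older's inequality in time extends them to all of $T_n$.

Assume first that $q,\tilde q>2$. Let $I_j=[j,j+1)$ and, for $|j-k|\ge2$,
\[
T_{jk}F(t)=\mathbf 1_{I_j}(t)\int_{I_k}U(t-s)F(s)\,ds,\qquad T_{jk}^\la=\psi(\la^{-2}\cH)\,T_{jk}.
\]
Proposition \ref{kernel}(i) gives, for every $\ell$,
\begin{equation}\label{far1}
\|T^\la_{jk}\|_{L^{\tilde p'}L^1\to L^pL^\infty}\lesssim\la^3(1+\la^2|j-k|)^{-\ell}.
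\end{equation}
Let $2<q_0\le q$. By Lemma \ref{low}(i) and Minkowski's inequality,
\[
\|\Pi_\la U(t)\|_{L^{q_0'}\to L^{q_0}}\lesssim\la^3\ip\la^C|t|^{-d(\frac12-\frac1{q_0})}.
\]
Since $d(\frac12-\frac1{q_0})<\frac2p$, Young's inequality and the $TT^*$ argument show that $\Pi_\la U$ maps $L^2$ to $L^p(I_j;L^{q_0})$ with norm $O(\la^{3/2}\ip\la^C)$. The same holds for $\tilde p$ and $2<\tilde q_0\le\tilde q$. Factoring through $L^2$, we obtain
\begin{equation}\label{far2}
\|T^\la_{jk}\|_{L^{\tilde p'}L^{\tilde q_0'}\to L^pL^{q_0}}\lesssim\la^3\ip\la^C .
\end{equation}
Interpolate \eqref{far1} and \eqref{far2}, with $q_0=(1-\vartheta)q$ and $\tilde q_0=(1-\vartheta)\tilde q$, and sum over $\la$. This gives
\[
\|T_{jk}\|_{L^{\tilde p'}L^{\tilde q'}\to L^pL^q}\lesssim|j-k|^{-3/2}.
\]

The right side is summable and $\tilde p'\le2\le p$. Adding the local estimates for $|j-k|\le1$, we see that $\int_\R U(t-s)F(s)\,ds$ and $\int_0^tU(t-s)F(s)\,ds$ define bounded operators from $L^{\tilde p'}L^{\tilde q'}$ to $L^pL^q$. The homogeneous estimate follows by $TT^*$. The cases involving the couple $(0,\frac12)$ follow from the homogeneous estimate, by duality and Minkowski's inequality.
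\end{proof}

\begin{remark}
\textup{The usual obstructions show that $T_n$ is the exact range of the homogeneous estimate on each such $M$. Invariance under translations in space and in time forces $q\ge2$ and $p\ge2$. Conservation of mass forces $p=\infty$ when $q=2$. Concentrating the data at a point forces $\frac2p+\frac nq\ge\frac n2$. In case of equality it reproduces the Euclidean estimate, which fails for $(p,q,n)=(2,\infty,2)$ by \cite{MS}.}
\end{remark}

\section{An application: the distinguished Laplacian}\label{appl}

Let $S$ be as in Section \ref{geom}, with right Haar measure $d\rho=dy\,da$. Let $\mathcal L$ be the sum of the squares of an orthonormal basis of left invariant vector fields, and put $\delta_q=\delta^{1-q/2}$. The weighted estimates of \cite[Section 5]{APV} carry over, by the conjugation used there.

\begin{theorem}
If $(\frac1p,\frac1q)$ and $(\frac1{\tilde p},\frac1{\tilde q})$ belong to $T_n$, then the solution of $i\partial_tu+\mathcal Lu=F$, $u(0)=f$, satisfies
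\[
\|u\|_{L^p(\R;L^q(S,\delta_q\rho))}\lesssim\|f\|_{L^2(S,\rho)}+\|F\|_{L^{\tilde p'}(\R;L^{\tilde q'}(S,\delta_{\tilde q'}\rho))}.
\]
\end{theorem}

\begin{proof}
We have $\mathcal L=-\delta^{1/2}\cH\,\delta^{-1/2}$, and $\|\delta^{-1/2}g\|_{L^q(M)}=\|g\|_{L^q(S,\delta_q\rho)}$. Apply Theorem \ref{main} to $e^{-it|Q|^2/4}\delta^{-1/2}u$.
\end{proof}

\end{document}
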